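\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{rems}[theorem]{Remarks}

\DeclareMathOperator{\dnc}{DNC}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}
\title{A short construction of the Carnot groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Carnot groupoid of a filtered manifold deforms the pair groupoid to a bundle of nilpotent Lie groups. We prove that it is a Lie groupoid using one chart and a linear differential equation whose coefficient is the rescaled torsion of a connection.

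As a consequence we recover Mohsen's theorem that iterated deformation to the normal cone gives the groupoid of Choi and Ponge and of van Erp and Yuncken.
\end{abstract}

\section*{Introduction}
Since the work of Folland and Stein \cite{FS}, hypoelliptic operators on a manifold with a filtered tangent bundle have been studied by comparing them with invariant operators on nilpotent groups. The Carnot groupoid, a filtered version of Connes's tangent groupoid \cite{Connes}, makes this comparison geometric. Van Erp and Yuncken \cite{vEY19}, following Debord and Skandalis \cite{DS14}, showed that the whole inhomogeneous pseudo-differential calculus can be read off from it.

The algebraic structure of this groupoid is easy to write down. The difficulty is to find a smooth structure for which the product is smooth. This was done in the Heisenberg case by Ponge \cite{Ponge} and van Erp \cite{vE}, and in general in several ways. Choi and Ponge \cite{CP} use the special coordinates developed in \cite{CP1,CP2} and an approximation theorem for maps in these coordinates. Van Erp and Yuncken \cite{vEY} construct the Lie algebroid and then apply Nistor's integration theorem \cite{Nistor}; Debord's theorem \cite{Debord} applies as well. Haj Saeedi Sadegh and Higson \cite{SH} take the spectrum of a Rees algebra. Their approach has grown into the theory of weightings \cite{LM,Hudson,Meinrenken}, of which Loizides \cite{Loizides} recently gave a self-contained account. Mohsen \cite{Mohsen} argues by induction on the length of the filtration, deforming at each step a groupoid to the normal cone of a subgroupoid and computing the new Lie algebroid. His main theorem identifies the result with the groupoid of \cite{CP,vEY}.

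The proof given here needs no induction, no special coordinates, no filtration on functions or differential operators, and no integration theorem. No change of chart has to be computed. Apart from basic properties of connections, it uses the smooth dependence of solutions of differential equations on parameters and the formula for the differential of the exponential map of a Lie group.

\smallskip

The argument runs as follows. Split the filtration, let $\delta_t$ be the associated dilations, and choose a connection which preserves the splitting. Its torsion $T$ detects the Lie bracket, and the bracket condition on the filtration says exactly that
$$T_t(v,w)=\delta_t^{-1}T(\delta_tv,\delta_tw)$$
has no pole at $t=0$. We use $(x,v,t)\mapsto(x,\exp_x\delta_tv,t)$ as our only chart near $t=0$. In this chart the Maurer--Cartan form of the groupoid is obtained by solving a linear equation with coefficient $T_t$, so it is smooth. The product is then the time one flow of a smooth vector field, so it is smooth too. The same flow shows that the smooth structure is unique.

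The chart is due to van Erp and Yuncken \cite{vEY}, whose article is the closest to this one; our argument replaces their appeal to \cite{Nistor}. The tools come from Lie theory. Equation \eqref{eq:ode} below is the equation for variations of paths used by Crainic and Fernandes \cite[Section 1]{CF}, and similar equations control exponential coordinates in sub-Riemannian analysis \cite{Street}. Recovering a product from a Maurer--Cartan form is classical for groups \cite[Chapter 1]{DK}, and was carried out for local groupoids by Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS}. Flows of invariant vector fields also underlie \cite{Nistor}. Our contribution is to notice that, once they are applied to $T_t$, these tools give a complete proof in a few lines, because the groupoid axioms are already known.

\smallskip

The article has three sections.

Section \ref{sec:prelim} fixes the notation and computes $T_t$.

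Section \ref{sec:smooth} constructs the Lie groupoid and determines its Lie algebroid.

Section \ref{sec:compare} identifies it with the groupoids of \cite{Mohsen}, \cite{vEY} and \cite{CP}. This proves \cite[Theorems 2.1 and 3.1]{Mohsen}.

\section{Preliminaries}\label{sec:prelim}
Manifolds are Hausdorff and second countable, and $\Gamma$ denotes smooth sections. The Lie algebroid of a Lie groupoid is $\ker dr$ along the units, with anchor $ds$ and the bracket of left invariant vector fields.

\subsection{The algebraic groupoid}
Let $M$ be a manifold and $0=H^0\subseteq H^1\subseteq\dots\subseteq H^{k+1}=TM$ subbundles. Put $H^i=TM$ for $i>k$ and assume that
\begin{equation}\label{eq:filtration}
[\Gamma(H^i),\Gamma(H^j)]\subseteq\Gamma(H^{i+j}).
\end{equation}
The bracket of vector fields induces a nilpotent Lie bracket $\cL$ on each fiber of $\fg=\bigoplus_iH^i/H^{i-1}$. Let $\cG_x$ be the simply connected group with Lie algebra $\fg_x$. We identify it with $\fg_x$ by the exponential map, so that $v\cdot w=v+w+\frac12\cL(v,w)+\cdots$. The \emph{Carnot groupoid} is
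$$\GG=M\times M\times\R^*\sqcup\cG\times\{0\}\rightrightarrows M\times\R.$$
For $t\neq0$ one has $r(x,y,t)=(x,t)$, $s(x,y,t)=(y,t)$ and $(x,y,t)(y,z,t)=(x,z,t)$. For $t=0$ it is the family of groups $\cG_x$. Each fiber of $r$ is already a manifold, namely $M$ or $\cG_x$.

Consider the module of vector fields depending on $t$
$$\cF=\{X\in\Gamma(TM\times\R):\partial_t^iX_{|t=0}\in\Gamma(H^i)\text{ for all }i\geq0\}.$$
For $X\in\cF$, let $\sigma(X)\in\Gamma(\fg)$ be the section whose component of degree $i$ is the class of $\frac1{i!}\partial_t^iX_{|t=0}$. We define a vector field $\tilde X$ on each fiber of $r$. At $(x,y,t)$ its value is $(0,X(y,t),0)$, and on $\cG_x$ it is the left invariant vector field generated by $\sigma(X)(x)$.

\subsection{Graded connections}
Choose subbundles $E^i$ with $H^i=E^1\oplus\dots\oplus E^i$. They identify $\fg$ with $TM$ as a vector bundle. For $t\in\R$, let $\delta_t$ be multiplication by $t^i$ on $E^i$; thus $\delta_0=0$. A section $X$ belongs to $\cF$ if and only if, for each $i$, its $E^i$-component is divisible by $t^i$. Hence
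\begin{equation}\label{eq:module}
\cF=\{\delta_tY:Y\in\Gamma(TM\times\R)\},\qquad\sigma(\delta_tY)=Y_{|t=0}.
\end{equation}
Choose a connection on each $E^i$ and let $\nabla$ be their direct sum. Covariant derivatives and parallel transport commute with $\delta_t$. Let $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ be the torsion of $\nabla$.

\begin{prop}\label{prop:torsion}
The tensor $T_t(v,w)=\delta_t^{-1}T(\delta_tv,\delta_tw)$ is a polynomial in $t$, and $T_0=-\cL$.
\end{prop}
\begin{proof}
Let $X\in\Gamma(E^i)$ and $Y\in\Gamma(E^j)$. Since $i,j\geq1$, both $\nabla_XY$ and $\nabla_YX$ lie in $H^{i+j-1}$. By \eqref{eq:filtration}, $T(X,Y)$ lies in $H^{i+j}$, and its $E^{i+j}$-component is $-\cL(X,Y)$. Passing from $T(X,Y)$ to $T_t(X,Y)$ multiplies the $E^l$-component by $t^{i+j-l}$.
\end{proof}

\section{The smooth structure}\label{sec:smooth}
The following definition involves neither the splitting nor the connection.

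\begin{dfn}\label{dfn:adm}
A manifold structure on $\GG$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $M\times M\times\R^*$ is an open submanifold, $s$ and the unit map are smooth, and $r$ is a submersion which induces the given manifold structures on its fibers;
\item[(b)] the vector field $\tilde X$ is smooth for every $X\in\cF$.
\end{itemize}
\end{dfn}

\begin{theorem}\label{thm:main}
The groupoid $\GG$ has exactly one admissible structure. With this structure it is a Lie groupoid, and the anchor identifies the sections of its Lie algebroid with $\cF$.
\end{theorem}
The proof occupies the rest of this section.

\subsection{The chart}
Let $\exp$ be the exponential map of $\nabla$. Choose an open neighbourhood $U\subseteq TM$ of the zero section on which $(x,v)\mapsto(x,\exp_xv)$ is an open embedding into $M\times M$. The open set
$$\UU=\{(x,v,t)\in TM\times\R:\delta_tv\in U\}$$
contains $TM\times\{0\}$. Define an injection $\Exp:\UU\to\GG$ by
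$$\Exp(x,v,t)=(x,\exp_x\delta_tv,t)\quad\text{if }t\neq0,\qquad\Exp(x,v,0)=(x,v,0).$$
Over $t\neq0$ it is an open embedding into $M\times M\times\R^*$. Gluing $\UU$ to $M\times M\times\R^*$ by $\Exp$ therefore gives a smooth structure on $\GG$.

In the chart, $r=(x,t)$, $s=(\exp_x\delta_tv,t)$, and the units are given by $v=0$. So (a) holds. The topology is Hausdorff, because two distinct points with the same range and the same source both lie in the chart.

\subsection{The Maurer--Cartan form}
Write $s^*TM$ for the pullback of $TM$ by the $M$-component of $s$. We define
$$\theta:\ker dr\to s^*TM$$
as follows. At $(x,y,t)$ it sends $(0,\xi,0)$ to $\delta_t^{-1}\xi$. On $\cG_x$ it is the left Maurer--Cartan form, with values in $\fg_x=T_xM$. It is a linear isomorphism at every point, and \eqref{eq:module} gives
\begin{equation}\label{eq:theta}
\theta(\tilde X)=Y\circ s\qquad\text{for }X=\delta_tY.
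\end{equation}
Consequently, for any structure satisfying (a), condition (b) is equivalent to the smoothness of $\theta^{-1}$, and hence to that of $\theta$.

\begin{prop}\label{prop:theta}
The form $\theta$ is smooth for the structure defined by $\Exp$. This structure is therefore admissible.
\end{prop}
\begin{proof}
Let $(x,v,t)\in\UU$ and $w\in T_xM$. We have to show that
$$\Theta=\theta\big(\partial_\mu\Exp(x,v+\mu w,t)_{|\mu=0}\big)$$
is a smooth function of $(x,v,w,t)$. For $\lambda\in[0,1]$ and small $\mu$, put
$$\gamma(\lambda,\mu)=\exp_x\big(\lambda\,\delta_t(v+\mu w)\big),$$
and let $a(\lambda,\mu)$ be the parallel transport of $v+\mu w$ along $\gamma(\cdot,\mu)$. Both are smooth in all the variables, including at $t=0$. Let $b$ be the vector field along $\gamma(\cdot,0)$ which solves
\begin{equation}\label{eq:ode}
\nabla_\lambda b=\nabla_\mu a+T_t(a,b),\qquad b(0)=0.
\end{equation}
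This is an inhomogeneous linear equation, and its coefficients are smooth by Proposition \ref{prop:torsion}. So $b(1)$ exists and is smooth in $(x,v,w,t)$. We claim that $\Theta=b(1)$.

Suppose $t\neq0$. The velocity of a geodesic is parallel, so $\partial_\lambda\gamma=\delta_ta$. By the definition of torsion, $J=\partial_\mu\gamma_{|\mu=0}$ satisfies
$$\nabla_\lambda J=\nabla_\mu\partial_\lambda\gamma+T(\partial_\lambda\gamma,J)=\delta_t\nabla_\mu a+T(\delta_ta,J),\qquad J(0)=0.$$
Thus $\delta_t^{-1}J$ solves \eqref{eq:ode}, and $b(1)=\delta_t^{-1}J(1)=\Theta$.

Suppose $t=0$. Then $\gamma$ is constant and $a=v+\mu w$, so \eqref{eq:ode} reads $b'=w-\cL(v,b)$. Hence
$$b(1)=\int_0^1e^{-\lambda\ad_v}w\,d\lambda.$$
This is the classical expression for the differential at $v$ of the exponential map of $\cG_x$, applied to $w$ and left translated to the identity \cite[Section 1.5]{DK}. So again $b(1)=\Theta$.
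\end{proof}

\subsection{The product}
\begin{prop}\label{prop:flow}
For any admissible structure, the map
$$(g,w)\mapsto g\cdot\Exp(y,w,t),\qquad\text{where }(y,t)=s(g),$$
is smooth on the open subset of $s^*TM$ where $\delta_tw\in U$.
\end{prop}
\begin{proof}
Let $Z$ be the vector field on the total space of $s^*TM$ whose value at $(g,a)$ is the horizontal lift, for $s^*\nabla$, of the tangent vector $\theta_g^{-1}(a)$. It is smooth by admissibility. Its integral curves are the curves $(g(\lambda),a(\lambda))$ such that $g(\lambda)$ stays in a fiber of $r$ and
$$\theta(g'(\lambda))=a(\lambda),\qquad\nabla_\lambda a=0.$$
We write down the one starting at $(g,w)$. If $g=(x,y,t)$ with $t\neq0$, it is given by $g(\lambda)=(x,\exp_y\lambda\delta_tw,t)$, with $a$ the parallel transport of $w$. If $t=0$, it is given by $g(\lambda)=g\cdot(\lambda w)$ and $a=w$. In both cases it exists up to time $1$, and $g(1)=g\cdot\Exp(y,w,t)$. The flow of $Z$ is smooth, which proves the proposition.
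\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and uniqueness.} Existence is Proposition \ref{prop:theta}. Given any admissible structure, apply Proposition \ref{prop:flow} with $g$ a unit. It shows that $\Exp$ is smooth. This injective map intertwines the submersions onto $M\times\R$ and is an open embedding on each fiber. It is therefore an open embedding. Its image and $M\times M\times\R^*$ cover $\GG$, so the structure is the one we constructed.

\emph{Groupoid operations.} They are smooth over $t\neq0$. The composable pairs $(g,h)$ with $h\in\Exp(\UU)$ form an open set containing all those with $t=0$, and the product is smooth there by Proposition \ref{prop:flow}.

For the inverse, let $y=\exp_x\delta_tv$ and let $a\in T_yM$ be the parallel transport of $v$ along this geodesic. The map $(x,v,t)\mapsto(y,-a,t)$ is smooth and equals $(x,-v,0)$ at $t=0$. It thus sends a neighbourhood of $TM\times\{0\}$ into $\UU$. On this neighbourhood, reversing the geodesic gives $\Exp(x,v,t)^{-1}=\Exp(y,-a,t)$. Hence inversion is a diffeomorphism, $s$ is a submersion, and $\GG$ is a Lie groupoid.

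\emph{Lie algebroid.} The form $\theta$ identifies it with the vector bundle $TM\times\R$. By \eqref{eq:module} and \eqref{eq:theta}, its sections are exactly the restrictions to the units of the $\tilde X$, for $X\in\cF$. The anchor, which preserves brackets, sends this restriction to $X$.
\end{proof}

\section{Comparison with the other constructions}\label{sec:compare}
We will use the following observation. On the Lie groupoids below, the real parameters define a submersion, both on arrows and on composable pairs. The locus where the parameters are nonzero is therefore dense. So a diffeomorphism which is a groupoid isomorphism on this locus is a groupoid isomorphism everywhere. We refer to this as the \emph{density argument}.

\subsection{Iterated deformation to the normal cone}
We recall the definitions; see \cite{DS17,Mohsen}. For a closed submanifold $V\subseteq N$ with normal bundle $\mathcal N^N_V$, one sets
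$$\dnc(N,V)=N\times\R^*\sqcup\mathcal N^N_V\times\{0\}.$$
It is the manifold obtained by gluing to $N\times\R^*$ the chart
$$(p,z,u)\mapsto(\phi(p,uz),u)\quad\text{if }u\neq0,\qquad(p,z,0)\mapsto(p,z,0),$$
where $\phi$ is any tubular neighbourhood of $V$. When $N$ is a Lie groupoid and $V$ a subgroupoid, the operations of $\dnc(N,V)$ are the smooth extensions of those of $N\times\R^*$.

Mohsen's groupoid $\dnc_{H^\cdot}(M\times M,M)$ is defined by induction on $k$. For $k=0$ it is $\dnc(M\times M,M)$. For $k\geq1$, let $H'$ be the shorter filtration $H^1\subseteq\dots\subseteq H^{k-1}\subseteq TM$, and mark with a prime the objects attached to it. The Lie algebroid of $\dnc_{H'}(M\times M,M)$ identifies its fiber at $t=0$ with $\cG'$. By \eqref{eq:filtration},
$$L=H^1\oplus H^2/H^1\oplus\dots\oplus H^k/H^{k-1}\subseteq\cG'$$
is a family of subgroups. The deformation along $L\times\{0\}$ is a groupoid over
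$$\dnc(M\times\R,M\times\{0\})=M\times\R^2,$$
where we use coordinates $(x,\tau,u)$ with $t=u\tau$. By definition, $\dnc_{H^\cdot}(M\times M,M)$ is its restriction to $\tau=1$.

Let us carry out this step on $\GG'$. Put $D=\dnc(\GG',L\times\{0\})$ and let $D_\tau$ be the part of $D$ over a fixed $\tau$. For $H'$ we use the splitting $E^1,\dots,E^{k-1},E^k\oplus E^{k+1}$, with the same $\nabla$ and $U$. Let $\kappa_u$ be the identity on $H^k$ and multiplication by $u$ on $E^{k+1}$. Then
\begin{equation}\label{eq:dilations}
\delta'_{u\tau}\kappa_u=\delta_u\delta'_\tau .
\end{equation}
In the chart $\Exp'$, the submanifold $L\times\{0\}$ is $H^k\times\{0\}\subseteq TM\times\R$. So $\Exp'$ is a tubular neighbourhood, with normal directions $E^{k+1}\oplus\R$. The resulting chart of $D$ has coordinates $(x,v,\tau,u)$, subject to $\delta_u\delta'_\tau v\in U$, and for $u\neq0$ it is
\begin{equation}\label{eq:chartD}
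(x,v,\tau,u)\mapsto\big(\Exp'(x,\kappa_uv,u\tau),u\big).
\end{equation}

\begin{rem}
That $D$ is a Lie groupoid is a general property of the deformation \cite{DS17}. For completeness, here is the usual argument in the chart \eqref{eq:chartD}. The range is $(x,\tau,u)$, the source is $(\exp_x\delta_u\delta'_\tau v,\tau,u)$, and the units are $v=0$. Near $t=0$ write the product of $\GG'$ as
$$\Exp'(x,v,t)\cdot\Exp'(y,Pw,t)=\Exp'(x,m(x,v,w,t),t),$$
where $v,w\in T_xM$ and $P$ is parallel transport along the geodesic to $y=\exp_x\delta'_tv$. Since $P$ commutes with $\kappa_u$, the product of $D$ is $\kappa_u^{-1}m(x,\kappa_uv,\kappa_uw,u\tau)$. At $u=0$ this value of $m$ lies in the group $L_x$, so its $E^{k+1}$-component is divisible by $u$. The product is thus smooth. The inverse is treated in the same way, and the axioms hold by density.
\end{rem}

\begin{prop}\label{prop:slice}
For $\tau\neq0$, the map $D_\tau\to\GG$ given by
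$$\big((x,y,u\tau),u\big)\mapsto(x,y,u)\quad\text{if }u\neq0,\qquad(x,v,\tau,0)\mapsto(x,\delta'_\tau v,0),$$
is an isomorphism of Lie groupoids.
\end{prop}
\begin{proof}
Over $u\neq0$ it is the identity of the pair groupoid. By \eqref{eq:dilations}, in the charts \eqref{eq:chartD} and $\Exp$ it reads $(x,v,u)\mapsto(x,\delta'_\tau v,u)$. So it is a diffeomorphism, and the density argument applies.
\end{proof}

\begin{cor}[{\cite[Theorem 2.1]{Mohsen}}]
Let $H\subseteq TM$ be a subbundle. The groupoid $\mathcal N^{\dnc(M\times M,M)}_{H\times\{0\}}\rightrightarrows M\times\R$ is a bundle of Lie groups. It is isomorphic to $(H\oplus TM/H)\times\R$ with the law
$$(h,n,\tau)\cdot(h',n',\tau)=\Big(h+h',\,n+n'+\frac\tau2\cL(h,h'),\,\tau\Big).$$
\end{cor}
\begin{proof}
Take $k=1$ and $H^1=H$, so that $\delta'_\tau=\tau$. Then $\GG'=\dnc(M\times M,M)$, because $\Exp'$ is the chart attached to the tubular neighbourhood $(x,v)\mapsto(x,\exp_xv)$. The groupoid in question is the part $u=0$ of $D$, where the range and the source agree. For $\tau\neq0$, Proposition \ref{prop:slice} shows that its law is
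$$\tau^{-1}\big((\tau v)\cdot(\tau w)\big)=v+w+\frac\tau2\cL(v,w).$$
The formula extends to $\tau=0$ by continuity.
\end{proof}

\subsection{The three constructions agree}
\begin{theorem}[{\cite[Theorem 3.1]{Mohsen}}]
The groupoid $\dnc_{H^\cdot}(M\times M,M)$, the groupoid of van Erp and Yuncken \cite{vEY} and the groupoid of Choi and Ponge \cite{CP} are each isomorphic to the Lie groupoid $\GG$, by a map which is the identity on $M\times M\times\R^*$. In particular, for each of them the module of sections of the Lie algebroid is $\cF$.
\end{theorem}
\begin{proof}
\emph{Mohsen's groupoid.} For $k=0$ the two manifolds are defined by the same chart, as in the preceding proof. Suppose the statement holds for $H'$. The isomorphism with $\GG'$ is the identity for $t\neq0$, so it induces the identity of $\cF'$ and respects the identification of the zero fiber with $\cG'$. Hence $\dnc_{H^\cdot}(M\times M,M)=D_1$, and Proposition \ref{prop:slice} applies.

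\emph{The groupoid of van Erp and Yuncken.} Its smooth structure \cite[Theorem 16]{vEY} is given by $M\times M\times\R^*$ and the chart
$$(x,v,t)\mapsto(\exp_x\delta_tv,x,t)\quad\text{if }t\neq0,\qquad(x,v,0)\mapsto(x,v,0).$$
Inversion is a diffeomorphism of $\GG$, so $(x,v,t)\mapsto\Exp(x,v,t)^{-1}$ is a chart of $\GG$. It is given by the same formula, except that $v$ becomes $-v$ at $t=0$. Thus the map which is the identity for $t\neq0$ and $v\mapsto-v$ for $t=0$ is a diffeomorphism, and the density argument applies. The sign appears because \cite{vEY} uses right invariant vector fields.

\emph{The groupoid of Choi and Ponge.} Its underlying groupoid is $\GG$, so by Theorem \ref{thm:main} it is enough to show that its smooth structure is admissible. We recall the definition \cite[Sections 4 and 9]{CP}. Take a local frame $X_1,\dots,X_d$ with weights $w_j$, such that the $X_j$ with $w_j\leq i$ span $H^i$. It identifies each $\fg_x$, with its dilations, with $\R^d$. The charts near $t=0$ are
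$$(x,v,t)\mapsto(x,\varepsilon_x^{-1}(\delta_tv),t)\quad\text{if }t\neq0,\qquad(x,v,0)\mapsto(x,v,0),$$
where the $\varepsilon_x$ are Carnot coordinates centred at $x$ and depending smoothly on $x$. The defining property of Carnot coordinates is that, as $t\to0$, the vector field $t^{w_j}\delta_t^*(\varepsilon_x)_*X_j$ converges to the left invariant vector field on $\cG_x$ generated by the class of $X_j(x)$.

Condition (a) is read off from these charts. It suffices to check (b) for the local generators $X=t^{w_j}X_j$ of $\cF$. For $t\neq0$, the field $\tilde X$ is $t^{w_j}\delta_t^*(\varepsilon_x)_*X_j$. Its components have the form $t^{w_j-w_l}f_{jl}(x,\delta_tv)$ with $f_{jl}$ smooth, and they converge pointwise to the components of $\tilde X$ at $t=0$. By Taylor's formula, if the quotient of a smooth function by a power of $t$ has a limit at every point of $t=0$, then it extends smoothly. Hence $\tilde X$ is smooth.
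\end{proof}

\begin{rems}
\begin{enumerate}
\item The group $\R^*$ acts on $\GG$ by $c\cdot(x,y,t)=(x,y,ct)$ and $c\cdot(x,v,0)=(x,\delta_c^{-1}v,0)$. This action is smooth, since in the chart it is $(x,v,t)\mapsto(x,\delta_c^{-1}v,ct)$.

\item The same construction applies to a Lie groupoid $G\rightrightarrows M$ whose Lie algebroid $A$, with anchor $\rho$, carries a filtration satisfying \eqref{eq:filtration}. Choose a splitting and a graded connection $\nabla$ on $A$. The tangent bundle of each $r$-fiber of $G$ is $s^*A$, so these fibers inherit left invariant connections. Their torsion is the pullback of $\nabla_{\rho X}Y-\nabla_{\rho Y}X-[X,Y]$, for which Proposition \ref{prop:torsion} holds with the same proof. In Section \ref{sec:smooth}, one replaces $(x,\exp_xv)$ by the endpoint of the geodesic of $r^{-1}(x)$ which leaves the unit with velocity $v$. The projection onto $G\times\R$ takes the place of $(r,s)$ in the proof of the Hausdorff property, and its differential takes the place of the anchor in the description of the Lie algebroid.

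\item We have not considered deformations along a subgroupoid larger than the units, such as the foliation examples of \cite{Mohsen} and those of \cite{Hudson}, nor the singular filtrations of \cite{LM,LeBreton}.
\end{enumerate}
\end{rems}

\end{document}
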